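\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\BB}{\mathrm B}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dep}{\operatorname{dep}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title{Sharp Regularity of Invariant Currents on Limit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We estimate the regularity of the boundary current of an $L^2$-harmonic $p$-form on an arbitrary complete hyperbolic $n$-manifold. The critical exponent determines the Sobolev exponent of the current, for all manifolds, if and only if $p\le\frac{n-1}{3}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion-free discrete subgroup of $\Isom^+(H^n)$, with quotient map $\pi:H^n\to M=H^n/\Gamma$. We use the ball model, and write $\Lambda\subset S^{n-1}$ for the limit set and $\Omega$ for its complement. Except in Theorem \ref{spec} and in auxiliary constructions, $\Gamma$ is nonelementary. It need not be finitely generated.

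Let $\delta$ be the critical exponent of the Poincar\'e series
\[
P_s(x)=\sum_{\gamma\in\Gamma}e^{-s\,d(\gamma0,x)}.
\]
It is the Hausdorff dimension of the conical limit set \cite{BJ}, and it controls the Laplacian $\triangle_p$ on $p$-forms. Put $\rho=\frac{n-1}{2}$ and $\kappa=\max(\delta-\rho,0)$.

\begin{theorem}[Sullivan \cite{S87}, Carron--Pedon \cite{CP}]\label{spec}
The bottom of the spectrum of $\triangle_0$ is $\lambda_0(M)=\rho^2-\kappa^2$. If $p\le\rho$ and $\delta\le n-1-p$ then $\triangle_p\ge(\rho-p)^2-\kappa^2$.
\end{theorem}

In particular, a nonzero $L^2$-harmonic $p$-form with $p<\rho$ can only exist when
\begin{equation}\label{low}
\delta\ge n-1-p.
\end{equation}

Gaillard's Poisson transform $\Phi_p$ maps the exact $p$-hyperforms on $S^{n-1}$ isomorphically and equivariantly onto the closed and coclosed $p$-forms on $H^n$ \cite[Th\'eor\`eme 2]{G}. Unless we say otherwise, $1\le p\le\frac n2$, $\alpha$ is a nonzero $L^2$-harmonic $p$-form on $M$, and
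\[
\omega=\Phi_p^{-1}(\pi^*\alpha),\qquad
\sigma(\omega)=\sup\{\sigma:\omega\in\HH^\sigma\},
\]
where $\HH^\sigma$ is the Sobolev space. Lott studied the regularity and the support of $\omega$.

\begin{theorem}[Lott \cite{L}]\label{lott}
1. An exact $p$-hyperform with bounded Poisson transform lies in $\HH^{-p-\epsilon}$ for all $\epsilon>0$.\\
2. If $p<\frac n2$ and $\omega$ is a current then $\omega$ is supported on $\Lambda$.
\end{theorem}

He deduced that $\sigma(\omega)\ge-p$ if $M$ has positive injectivity radius, or if $n=3$ and $M$ does not have arbitrarily short closed geodesics.

Bunke and Olbrich \cite{BO} improved on this for geometrically finite groups; see also Schmid \cite{Sc} for $n=2$. Their theorem applies, in any irreducible homogeneous bundle, to the invariant distributions which they call stably deformable and strongly supported on the limit set. For $p$-currents it gives $L^q$-Sobolev regularity of every order less than
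\begin{equation}\label{bo}
\min\Big(\frac{n-1-\delta}{q}-p,\ \frac{n-1}{q}+n-1-2p-k\Big),
\end{equation}
where $k$ is the largest rank of a cusp. This leaves two questions.\\
1. How regular is $\omega$ when nothing is assumed about $\Gamma$?\\
2. Is it always true that
\begin{equation}\label{formula}
\sigma(\omega)=\frac{n-1-\delta}{2}-p\ ?
\end{equation}

We use the Besov spaces $\BB^\sigma_{q,r}$. Recall that $\BB^\sigma_{2,2}=\HH^\sigma$, and that $\BB^\sigma_{q,\infty}$ is contained in the $L^q$-Sobolev spaces of all orders less than $\sigma$. We first turn Theorem \ref{lott}.1 into an equivalence.

\begin{theorem}\label{poisson}
Let $\omega$ be any exact $p$-hyperform and let $\sigma<0$. For $1\le q<\infty$, put $s=n-1-q(\sigma+p)$.\\
1. $\omega\in\BB^\sigma_{q,q}$ if and only if $\int_{H^n}|\Phi_p\omega|^q\,e^{-s\,d(0,\cdot)}<\infty$.\\
2. If $s>0$ then $\omega\in\BB^\sigma_{q,\infty}$ if and only if $\int_{B_R(0)}|\Phi_p\omega|^q=O(e^{sR})$.\\
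3. $\omega\in\BB^\sigma_{\infty,\infty}$ if and only if $|\Phi_p\omega|=O(e^{-(\sigma+p)d(0,\cdot)})$.
\end{theorem}

Thus $\Phi_p\omega$ is bounded exactly when $\omega\in\BB^{-p}_{\infty,\infty}$. Results of this type are known for eigenfunctions on the disk \cite{Ot}, and the spaces with $s=0$ occur in Pansu's description of $L^q$-cohomology \cite{Pa}.

Our main result holds for every $\Gamma$. Put $p_*=\min(p,\rho)$ and
\[
\sigma_q=\frac{n-1-\max(\delta,\,qp_*)}{q}-p,\qquad 1<q<\infty .
\]

\begin{theorem}\label{main}
1. We have $\omega\in\BB^\sigma_{q,q}$ for all $\sigma<\sigma_q$. If $\delta\ne qp_*$ then $\omega\in\BB^{\sigma_q}_{q,\infty}$. Also, $\omega\in\BB^{-p-p_*}_{\infty,\infty}$.\\
2. If $\sigma<0$ and $\omega\in\BB^\sigma_{q,q}$ then $P_s$ converges at $s=n-1-q(\sigma+p)$. In particular, $\sigma\le\frac{n-1-\delta}{q}-p$.
\end{theorem}

\begin{corollary}\label{cor}
The hyperform $\omega$ is always a current. It is supported on $\Lambda$ if $p<\frac n2$, and
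\[
\frac{n-1-\max(\delta,2p_*)}{2}-p\ \le\ \sigma(\omega)\ \le\ \frac{n-1-\delta}{2}-p .
\]
\end{corollary}

At Lott's exponent there is an exact criterion. For $p=1$, he proved its cocompact and convex-cocompact cases.

\begin{theorem}\label{green}
We always have $\omega\in\BB^{-p}_{2,\infty}$. Furthermore, $\omega\in\HH^{-p}$ if and only if $P_{n-1}$ converges, that is, if and only if $M$ has a positive Green's function.
\end{theorem}

For $p<\rho$, the exponents $\sigma_q$ cannot be improved.

\begin{theorem}\label{sharp}
Given $1\le p<\rho$ and $\epsilon>0$, there are $\Gamma$ and $\alpha$ with $\delta<n-1-p+\epsilon$ such that $\omega\notin\BB^\sigma_{q,q}$ whenever $1<q<\infty$ and $\sigma>\sigma_q$.
\end{theorem}

The one remaining degree is $p=\lfloor\frac n2\rfloor$.

\begin{theorem}\label{middle}
Given $p=\lfloor\frac n2\rfloor$ and $\epsilon>0$, there are $\Gamma$ and $\alpha$ with $\delta<\rho+\epsilon$ such that $\sigma(\omega)\le\frac{n-1}{2n}-p$ if $n\ge3$, and $\sigma(\omega)=-1$ if $n=2$.
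\end{theorem}

These results settle the second question in every dimension and degree.

\begin{corollary}\label{third}
Fix $n$ and $p$. Equation \eqref{formula} holds for all $\Gamma$ and $\alpha$ if and only if $p\le\frac{n-1}{3}$.
\end{corollary}

Indeed, if $p\le\frac{n-1}{3}$ then \eqref{low} gives $\delta\ge2p$, and Corollary \ref{cor} applies. For larger $p$, the examples of Theorems \ref{sharp} and \ref{middle} violate \eqref{formula} once $\epsilon$ is small. For $p=\lfloor\frac n2\rfloor$ and $n\ge3$, we do not determine the best lower bound for $\sigma(\omega)$ in terms of $\delta$.

Any failure of \eqref{formula} comes from the thin part.

\begin{theorem}\label{inj}
If $M$ has positive injectivity radius then $\omega\in\BB^{(n-1-\delta)/q-p}_{q,\infty}$ for $2\le q<\infty$, and \eqref{formula} holds in every degree.
\end{theorem}

Next, we consider geometrically finite groups. Part 1 below extends to groups with cusps an isomorphism known for convex-cocompact groups \cite{L,Ol}. Part 2 gives the exponent of Bunke and Olbrich for our currents without their two hypotheses.

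\begin{theorem}\label{gf}
Let $\Gamma$ be geometrically finite.\\
1. If $p<\rho$ then $\Phi_p^{-1}\circ\pi^*$ is an isomorphism from the $L^2$-harmonic $p$-forms on $M$ to the $\Gamma$-invariant exact $p$-currents which are supported on $\Lambda$ and lie in $\HH^{-\rho}$.\\
2. Suppose that $p<\rho$ and $1<q<\infty$, or that $p=\rho$ and $2\le q<\infty$. Then $\omega\in\BB^\sigma_{q,q}$ for all $\sigma$ less than \eqref{bo}. When $p=\rho$, cusps of rank $n-1$ are ignored in defining $k$. If there are no cusps to count, $k=0$.
\end{theorem}

Finally, for $3$-manifolds we obtain the exact exponent.

\begin{corollary}\label{three}
If $n=3$ and $\Gamma$ is finitely generated then $\sigma(\omega)=-\frac12\dim_H\Lambda$.
\end{corollary}

The proof of Theorem \ref{main} plays the decay of $\alpha$ in the thin part against the growth of the orbit counting function there. We estimate both by the finite propagation speed method of Cheeger, Gromov and Taylor \cite{CGT}. Decay in finite-volume cusps was obtained by Di Cerbo and Stern \cite{DS} from Price inequalities. The idea of bounding a boundary distribution by unfolding the $L^2$-norm appears, for lattices, in Bernstein--Reznikov \cite{BR}.

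\section{Regularity}

The letters $c$ and $C$ denote positive constants, independent of the running parameters.

\subsection{The Poisson Transform}

Put $\beta=\frac n2-p$ and $A=\sqrt{\triangle+\beta^2}-\beta$, acting on $p$-forms on $S^{n-1}$. The exact $p$-forms have an orthonormal basis $\{d\phi_i\}$, with $\phi_i$ coclosed, $A\,d\phi_i=\lambda_i\,d\phi_i$ and $\lambda_i\in\{p,p+1,\dots\}$.

Fix $\chi\in C_0^\infty((\frac12,2))$ with $\sum_{j\ge0}\chi(2^{-j}\lambda)=1$ for $\lambda\ge1$. For exact $\omega$, put $\omega_j=\chi(2^{-j}A)\omega$. We use two standard facts of Littlewood--Paley theory on a compact manifold; see \cite{CGT,SS}. First, $\omega\in\BB^\sigma_{q,r}$ if and only if $(2^{j\sigma}\|\omega_j\|_q)_j\in\ell^r$. Second, there is an $N$ such that for $f$ supported in $[\frac14,4]$, $j\ge0$ and $1\le q\le\infty$,
\begin{equation}\label{mult}
\|f(2^{-j}A)\|_{L^q\to L^q}+2^{-j}\|d^*f(2^{-j}A)\|_{L^q\to L^q}\le C\|f\|_{C^N}.
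\end{equation}

\begin{proof}[Proof of Theorem \ref{poisson}]
Write the Euclidean radius as $e^{-\tau}$. The metric becomes $(d\tau^2+d\theta^2)/\sinh^2\tau$. Gaillard's expansion \cite[p.~599]{G}, with the constant $C_p\ne0$ computed in \cite[Section 2]{L}, reads
\[
\Phi_p\Big(\sum_i c_i\,d\phi_i\Big)=C_p\sum_i c_i\,d\big(\psi(\lambda_i,\tau)\phi_i\big).
\]
Here $\psi(\lambda,\tau)$ is the multiple of $e^{-\lambda\tau}F(-\beta,\lambda;\lambda+\beta+1;e^{-2\tau})$ which equals $1$ at $\tau=0$. By Euler's integral,
\[
\psi(\lambda,\tau)=\frac{\lambda(\lambda+1)\cdots(\lambda+2\beta)}{(2\beta)!}\,e^{-\lambda\tau}\int_0^\infty e^{-\lambda v}(1-e^{-v})^\beta(1-e^{-v-2\tau})^\beta\,dv .
\]
Hence $\psi\ge e^{-\lambda\tau}$ for $\lambda>0$. The product $(1-e^{-v})^\beta(1-e^{-v-2\tau})^\beta$ is at most $v^\beta(v+2\tau)^\beta$, and its $\tau$-derivative is at most $2\beta v^{\beta-1}(v+2\tau)^\beta$. It follows that for $|\arg\lambda|\le\frac\pi4$ and $|\lambda|\ge\frac18$,
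\begin{equation}\label{psi}
|\psi|+|\lambda|^{-1}|\partial_\tau\psi|\le C(1+|\lambda|\tau)^\beta e^{-\tau\operatorname{Re}\lambda}\le Ce^{-|\lambda|\tau/2}.
\end{equation}
As $\psi$ is holomorphic in $\lambda$, Cauchy's estimates give corresponding bounds for the $\lambda$-derivatives.

We have $\Phi_p\omega=C_p(a_\tau+d\tau\wedge b_\tau)$, where
\[
a_\tau=\psi(A,\tau)\omega,\qquad b_\tau=d^*\,\partial_\tau\psi(A,\tau)\,A^{-1}(A+2\beta)^{-1}\omega .
\]
Thus $|\Phi_p\omega|=|C_p|\,u_\tau\sinh^p\tau$, with $u_\tau=(|a_\tau|^2+|b_\tau|^2)^{1/2}$ computed on the unit sphere.

For $\tau\in J_j=[2^{-j-1},2^{-j}]$, the functions $f(t)=\chi(t)/\psi(2^jt,\tau)$ are bounded in $C^N$, and $\omega_j=f(2^{-j}A)a_\tau$. So \eqref{mult} gives
\[
\|\omega_j\|_q\le C\|u_\tau\|_q\qquad(\tau\in J_j).
\]
In the other direction, applying \eqref{mult} and \eqref{psi} to each $\omega_j$ gives
\[
\|u_\tau\|_q\le C\sum_j e^{-c2^j\tau}\|\omega_j\|_q .
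\]
Let $U_j$ be the $L^q$-mean of $u_\tau$ on $J_j\times S^{n-1}$. Since $\sigma<0$, the sequence $(2^{l\sigma}e^{-c2^{-l}})_{l\in\Z}$ is summable. By the two inequalities, $\omega\in\BB^\sigma_{q,r}$ if and only if $(2^{j\sigma}U_j)_j\in\ell^r$.

On $J_j\times S^{n-1}$ we have $d(0,\cdot)=j\log2+O(1)$ and $d\vol\asymp\tau^{-n}d\tau\,d\theta$. Therefore
\[
(2^{j\sigma}U_j)^q\asymp2^{-js}\int_{J_j\times S^{n-1}}|\Phi_p\omega|^q\,d\vol .
\]
This proves parts 1 and 2. For $q=\infty$, $2^{j\sigma}U_j$ is comparable to the supremum of $2^{j(\sigma+p)}|\Phi_p\omega|$ on the same shell, which proves part 3.
\end{proof}

\subsection{The Thin Part}

Put $N_R(x)=\#\{\gamma:d(\gamma0,x)\le R\}$. Both $N_R$ and $P_s$ descend to $M$, and
\begin{equation}\label{unfold}
\begin{aligned}
I_q(R):=\int_{B_R(0)}|\pi^*\alpha|^q&=\int_M|\alpha|^qN_R,\\
\int_{H^n}|\pi^*\alpha|^qe^{-s\,d(0,\cdot)}&=\int_M|\alpha|^qP_s .
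\end{aligned}
\end{equation}

The $\mu$-thin part of $M$ is the set of points through which there is an essential loop shorter than $\mu$. Choose $\mu$ below the Margulis constant, and so small that the closed unit ball around $\pi(0)$ lies in the thick part. Let $\dep(x)$ be the distance from $x$ to the thick part, and put $D_t=\{\dep>t\}$. Thus $D_0$ is the thin part, and $D_t=M$ for $t<0$.

For $0\le p\le\rho$, let
\[
W_p(t)=\cos\Big(t\sqrt{\triangle_p-(\rho-p)^2}\Big).
\]
This is a bounded operator, since $\cos(t\sqrt z)$ is entire in $z$ and bounded on half-lines $[-a,\infty)$.

\begin{lemma}\label{wave}
For $t\ge0$ and any $L^2$ $p$-form $u$, $\|W_p(t)u\|_{L^2(D_t)}\le\|u\|_{L^2(D_0)}$.
\end{lemma}
\begin{proof}
Let $U$ be a component of $D_0$. By the Margulis lemma \cite[Chapter D]{BP}, $U$ lifts isometrically to $H^n/\Gamma_U$, where $\Gamma_U$ is cyclic loxodromic or parabolic. The critical exponent of $\Gamma_U$ is zero or half of its rank, so it is at most $\rho$. By Theorem \ref{spec}, $\triangle_p\ge(\rho-p)^2$ on $H^n/\Gamma_U$. Hence $W_p(t)$ has norm at most one there.

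If $x\in U\cap D_t$ then the closed $t$-ball around $x$ lies in $U$. By finite propagation speed, $W_p(t)u$ agrees on $U\cap D_t$ with the solution on $H^n/\Gamma_U$ whose initial value is $u|_U$. So $\|W_p(t)u\|_{L^2(U\cap D_t)}\le\|u\|_{L^2(U)}$. Now square and sum over $U$.
\end{proof}

Put $E(v)=e^{\delta v}$ if $\delta>\rho$, and $E(v)=(1+v)e^{\rho v}$ otherwise.

\begin{lemma}\label{decay}
For $t\ge-1$ and $R\ge\max(t,0)$,
\[
\|\alpha\|_{L^2(D_t)}\le Ce^{(p_*-\rho)t}\|\alpha\|_2,\qquad
\|N_R\|_{L^2(D_t)}\le Ce^{\rho t}E(R-t).
\]
\end{lemma}
\begin{proof}
The first inequality is trivial if $p\ge\rho$ or $t<0$. Otherwise, apply Lemma \ref{wave} to $W_p(t)\alpha=\cosh((\rho-p)t)\,\alpha$.

For the second, put $\phi_v=W_0(v)N_1$. By Theorem \ref{spec}, $\|\phi_v\|_2\le Ce^{\kappa|v|}$. Suppose that $t\ge0$. Since $N_1$ vanishes on $D_0$, Lemma \ref{wave} shows that $\phi_v=0$ on $D_t$ for $|v|\le t$. For $v\ge t$, we use the identity
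\[
\phi_v=2W_0(t)\phi_{v-t}-\phi_{v-2t}.
\]
By Lemma \ref{wave}, the first term has norm at most $Ce^{\kappa(v-t)}$ on $D_t$. The second term vanishes on $D_t$ if $v\le3t$. If $v>3t$, it obeys the same bound as the first, since $0\le v-2t\le v-t$. Hence
\begin{equation}\label{phiv}
\|\phi_v\|_{L^2(D_t)}\le Ce^{\kappa(v-t)}\qquad(v\ge t).
\end{equation}

Let $K_R$ be the operator on $L^2(M)$ which integrates the lift of a function over $R$-balls in $H^n$. It is a function of $\triangle_0$ (its Selberg transform). Evaluating it on the eigenfunctions $y^{\rho+i\lambda}$ of the upper half-space gives
\[
K_R=c_n\int_0^R(\cosh R-\cosh v)^\rho\,W_0(v)\,dv .
\]
Now $0\le\vol(B_1)N_R\le K_{R+1}N_1$. So by \eqref{phiv},
\[
\|N_R\|_{L^2(D_t)}\le Ce^{\rho R}\int_t^{R+1}e^{\kappa(v-t)}\,dv\le Ce^{\rho t}E(R-t).
\]
For $t<0$, use the global bound on $\phi_v$ in place of \eqref{phiv}.
\end{proof}

\begin{theorem}\label{growth}
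We have $|\alpha|\le Ce^{p_*\dep}\|\alpha\|_2$. For $1\le q<\infty$,
\[
I_q(R)\le C\|\alpha\|_2^q\sum_{0\le j\le R}e^{qp_*j}E(R-j).
\]
\end{theorem}
\begin{proof}
Assume that $\|\alpha\|_2=1$. Put $S_j=\{j\le\dep<j+1\}$, and let $\tilde x$ be a lift of a point $x\in S_j$.

The map $\pi:B_1(\tilde x)\to D_{j-1}$ has multiplicity at most $Ce^{2\rho j}$. To see this, take $z\in B_1(\tilde x)$, and a lift $z'$ of a thick point with $d(z,z')\le j+2$. If $\gamma z\in B_1(\tilde x)$ then $\gamma z'\in B_{j+3}(\tilde x)$. The orbit of $z'$ is $\mu$-separated, so the bound follows by comparing volumes.

By interior elliptic estimates, $|\alpha(x)|^2\le C\int_{B_1(\tilde x)}|\pi^*\alpha|^2$. Also, $N_R(x)\le N_{R+1}$ on $B_1(\tilde x)$. Together with Lemma \ref{decay}, this gives, for $j\le R$,
\begin{align*}
\|\alpha\|_{L^2(S_j)}&\le Ce^{(p_*-\rho)j},&\|N_R\|_{L^2(S_j)}&\le Ce^{\rho j}E(R-j),\\
\|\alpha\|_{L^\infty(S_j)}&\le Ce^{p_*j},&\|N_R\|_{L^\infty(S_j)}&\le Ce^{2\rho j}E(R-j).
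\end{align*}
The bounds on $\alpha$ hold for all $j$. We claim that
\[
\int_{S_j}|\alpha|^qN_R\le Ce^{qp_*j}E(R-j).
\]
For $q\ge2$, bound the integral by $\|\alpha\|_\infty^{q-2}\|\alpha\|_2^2\|N_R\|_\infty$, with all norms taken on $S_j$. For $q=1$, bound it by $\|\alpha\|_2\|N_R\|_2$. For $1<q<2$, apply H\"older's inequality with respect to the measure $N_R\,d\vol$.

Finally, $N_R$ vanishes on $S_j$ for $j>R$. Summing over $j$ proves the theorem.
\end{proof}

\subsection{Sobolev and Besov Exponents}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
We have $\sigma_q<0$. This follows from \eqref{low} if $p<\rho$, and from $\sigma_q\le\frac{n-1}{q}-\rho-p$ otherwise.

Put $s_q=\max(\delta,qp_*)$. If $\delta>\rho$, Theorem \ref{growth} gives $I_q(R)\le C(1+R)e^{s_qR}$, and the factor $1+R$ is only needed when $\delta=qp_*$. If $\delta\le\rho$ then $p_*=\rho$ by \eqref{low}. In this case $qp_*>\rho$, and again $I_q(R)\le Ce^{s_qR}$. Also, $|\pi^*\alpha|\le Ce^{p_*d(0,\cdot)}$. Part 1 now follows from Theorem \ref{poisson}.

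If $P_s$ diverges at one point then it diverges everywhere. So part 2 follows from \eqref{unfold} and Theorem \ref{poisson}.

For the corollary, take $q=2$ and use Theorem \ref{lott}.2. Note that $\frac{n-1-\delta}{2}-p<0$, by \eqref{low} if $p<\rho$ and because $\delta>0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
The orbit of $0$ is separated, so $N_R\le Ce^{(n-1)R}$ on $M$. Hence $I_2(R)\le Ce^{(n-1)R}$, and $\omega\in\BB^{-p}_{2,\infty}$. If $\omega\in\HH^{-p}$ then $P_{n-1}$ converges, by Theorem \ref{main}.2.

Conversely, suppose that $P_{n-1}$ converges. By \eqref{unfold} and Theorem \ref{poisson}, it is enough to show that it is bounded. On the balls $B_\mu(\gamma0)$, it is at most $e^{(n-1)\mu}P_{n-1}(0)$. Let $g(r)$ be the Green's function of $H^n$. It is comparable to $e^{-(n-1)r}$ for $r\ge\frac\mu2$.

For a finite set $F\subset\Gamma$, the function $\sum_{\gamma\in F}g(d(\gamma0,\cdot))$ is harmonic outside the balls $B_{\mu/2}(\gamma0)$, $\gamma\in F$, and tends to zero at infinity. On the boundaries of these balls it is bounded independently of $F$. By the maximum principle, the same bound holds outside them. Letting $F$ exhaust $\Gamma$, we find that $P_{n-1}$ is bounded. The full sum, when it converges, is the Green's function of $M$.
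\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Here $\alpha$ is bounded, so it lies in $L^q$ for $q\ge2$. By \eqref{unfold}, Theorem \ref{poisson} and Corollary \ref{cor}, it suffices to show that $N_R(x)\le Ce^{\delta R}$ uniformly in $x$. For $x=0$ this is due to Sullivan \cite{S79}.

Fix $R_0$, and let $Q<\infty$ be the supremum of $e^{-\delta R}N_R(x)$ over $x\in H^n$ and $0\le R\le R_0$. Choose $x$ and $R$ so that $N=N_R(x)\ge\frac12Qe^{\delta R}$. Fix $u>1$ with $e^{-\delta(u-1)}\le\frac1{16}$. If $R\le2u$ then $Q\le C$, so assume that $R>2u$.

Any ball of radius $R-u+1$ contains at most $N/8$ points of $\Gamma0$. In particular, at least $7N/8$ of them lie in the shell $B_R(x)-B_{R-u}(x)$. There is a $\theta=\theta(u)>0$ such that the part of the shell within angle $\theta$ of a ray from $x$ lies in a ball of radius $R-u+1$. Its center is the point of the ray at distance $u$ from $x$. Hence at least $N^2/2$ ordered pairs $(\gamma_10,\gamma_20)$ in the shell subtend an angle greater than $\theta$ at $x$.

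For such a pair, put $\gamma=\gamma_1^{-1}\gamma_2$. Then $d(0,\gamma0)\le2R$, and $\gamma_1^{-1}x$ is within a bounded distance of the midpoint of $[0,\gamma0]$. As the injectivity radius is positive, each $\gamma$ comes from a bounded number of pairs. Thus $N^2\le CN_{2R}(0)\le Ce^{2\delta R}$. So $Q\le C$, independently of $R_0$.
\end{proof}

\section{Cusps}

From now on, put $m=n-1-p$.

\subsection{Geometrically Finite Groups}

If $\Gamma$ is geometrically finite then $(H^n\cup\Omega)/\Gamma$ is the union of a compact set and finitely many standard cusp regions \cite{Bo}. To describe one of them, take an upper-half-space model, with points $X=(x,y)$ and with the parabolic point at $\infty$. Its stabilizer $\Gamma_\infty$ acts by Euclidean isometries, and cocompactly on an affine subspace $V\subset\R^{n-1}$. In this subsection $k=\dim V$ is the rank of the cusp at hand.

Let $r$ be the Euclidean distance to $V$. The cusp region is $\{r\ge r_1\}/\Gamma_\infty$. Increasing $r_1$, we can assume that $\Lambda-\{\infty\}$ and the orbit $\Gamma0$ lie in $\{r\le r_1/4\}$. For $a>k$, we have, uniformly in $e\in V$,
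\begin{equation}\label{lattice}
\sum_{\gamma\in\Gamma_\infty}|X-\gamma e|^{-a}\asymp r^{k-a}\qquad(r\ge r_1).
\end{equation}

\begin{lemma}\label{kernel}
Let $\omega$ be a $\Gamma$-invariant $p$-current supported on $\Lambda$. Near a point of $\Omega$, we have $|\Phi_p\omega|\le Cy^m$. If $\omega\in\HH^{-\rho}$ then $|\Phi_p\omega|\le Cy^mr^{k-2m}$ on any cusp region of rank $k<2m$.
\end{lemma}
\begin{proof}
A component of $\Phi_p\omega$ at $X$, in the standard orthonormal frame, is the pairing of $\omega$ with a smooth $m$-form $K_X$ on the sphere. By equivariance, $K_X$ is obtained from $K_{(0,1)}$ by a translation and a dilation. Smoothness at $\infty$ then gives, for $\zeta\in\R^{n-1}$,
\[
|\partial_\zeta^aK_X(\zeta)|\le C_a\,y^m|X-\zeta|^{-2m-|a|}.
\]
Using a model with $\infty\in\Omega$, we get the first statement.

For the second, choose $\varphi\in C_0^\infty(\R^{n-1})$ equal to one near the origin, and put $\varphi_j(\zeta)=\varphi(\zeta/j)$. In a chart at $\infty$, $1-\varphi_j$ is a fixed bump function rescaled by $1/j$. Since $\rho$ is half the dimension of the sphere, $(1-\varphi_j)K_X$ is bounded in $\HH^\rho$. It tends to zero in $L^2$, hence weakly in $\HH^\rho$. Thus $\langle\omega,K_X\rangle=\lim_j\langle\omega,\varphi_jK_X\rangle$.

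Take a function in $C_0^\infty(\{r<r_1/2\})$ whose $\Gamma_\infty$-translates sum to one near $\{r\le r_1/4\}$. By invariance, $\omega$ satisfies the same distributional bound on the support of each translate. Therefore
\[
|\langle\omega,\varphi_jK_X\rangle|\le Cy^m\sum_{\gamma\in\Gamma_\infty}|X-\gamma e|^{-2m},
\]
uniformly in $j$, and \eqref{lattice} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gf}]
1. By Corollary \ref{cor} and Theorem \ref{green}, the map takes values in the stated space. It is injective. Conversely, let $\omega$ lie in that space. We have $2m>n-1\ge k$, so Lemma \ref{kernel} applies to all cusps. Near $\Omega$, $y^{2m}$ is integrable against $y^{-n}dx\,dy$. On a cusp region, use polar coordinates normal to $V$. The angular integral of $(y/r)^{2m-n}$ converges, and so does the radial integral $\int_{r_1}^\infty r^{k-2m}\,dr/r$. Thus $\Phi_p\omega$ descends to an $L^2$-harmonic form.

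2. By \eqref{unfold} and Theorem \ref{poisson}, we must show that $\int_M|\alpha|^qP_s<\infty$ when $s>\delta$ and $s>q(k-m)$ for each cusp that is counted. The hypotheses and \eqref{low} imply that $qm+s>n-1$.

Near a point of $\Omega$, we have $P_s\le Cy^s$. So $|\alpha|^qP_s$ is integrable over the compact part of $(H^n\cup\Omega)/\Gamma$.

Let $X$ be in a cusp region. If $Z\in\Gamma0$ has height $y_Z$ and projects to $e\in V$ then $e^{-d(X,Z)}\asymp y\,y_Z|X-e|^{-2}$. Since $s>\delta\ge k/2$, \eqref{lattice} gives
\[
P_s(X)\asymp y^sr^{k-2s}\sum_{Z\in\Gamma_\infty\backslash\Gamma0}y_Z^s .
\]
The last sum is finite because $P_s$ is.

Suppose that $k<2m$. Then $\omega\in\HH^{-\rho}$ by Theorem \ref{green}. Indeed, either $p<\rho$, or else $k<n-1$, in which case $\Omega\ne\emptyset$ and $P_{n-1}$ converges. By Lemma \ref{kernel}, the integral over the cusp region is bounded by the product of the angular integral of $(y/r)^{qm+s-n}$ and $C\int_{r_1}^\infty r^{q(k-m)-s}\,dr/r$. Both converge.

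The remaining case is $p=\rho$ and $k=n-1$. Then $\alpha$ is bounded on the cusp, by \cite[Theorem 4.12]{MP}, and $\int^\infty y^{n-1-s}y^{-n}\,dy<\infty$.
\end{proof}

\subsection{An Example}

Our examples are Klein--Maskit combinations. We control their critical exponents by the usual localization formula for the Laplacian.

\begin{lemma}\label{glue}
Let $M'$ and $M''$ be complete oriented hyperbolic manifolds, possibly disconnected, with $1$-Lipschitz functions $F'$ and $F''$. Suppose that an orientation-preserving isometry from $\{0<F'<w\}$ to $\{0<F''<w\}$ carries $F'$ to $F''$. Use it to glue $\{F'<w\}$ to $\{F''>0\}$. The result is a complete hyperbolic manifold with
\[
\lambda_0\ge\min(\lambda_0(M'),\lambda_0(M''))-(\pi/2w)^2 .
\]
\end{lemma}
\begin{proof}
The two functions define a $1$-Lipschitz function $F$, which we truncate to have values in $[0,w]$. A Cauchy sequence is therefore eventually a Cauchy sequence in $M'$ or $M''$, with its limit in the retained part. Put $\chi_1=\cos\frac{\pi F}{2w}$ and $\chi_2=\sin\frac{\pi F}{2w}$. The bound follows from
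\[
\int|\nabla f|^2=\sum_i\int|\nabla(\chi_if)|^2-\sum_i\int|\nabla\chi_i|^2f^2 .\qedhere
\]
\end{proof}

Let $n\ge3$, so that $m\ge1$. Use upper-half-space coordinates $(x,z,y)\in\R^m\times\R^p\times\R^+$, and put $h=(|z|^2+y^2)^{1/2}$.

Let $\Gamma_0$ be a torsion-free nonuniform lattice in the orientation-preserving isometry group of $H^{m+1}=\{z=0\}$, in which the stabilizer of $\infty$ is a lattice $L\subset\R^m$ of translations. A neat finite-index subgroup of $SO(m+1,1;\Z)$ will do. Extend its action to $H^n$ by the Poincar\'e extension. The map $z/y:H^n\to\R^p$ is then $\Gamma_0$-invariant, and the nearest-point projection to $H^{m+1}$ is $(x,z,y)\mapsto(x,0,h)$. So after a dilation, $\{h>\frac12\}/L$ embeds in $M'=H^n/\Gamma_0$.

For large $\ell$, put $M''=H^n/(L\times\ell\Z^p)$. The set $\{1<h<\ell/10\}/L$ embeds in both $M'$ and $M''$. Apply Lemma \ref{glue} with $F=\log h$, extended by constants, and $w=\log(\ell/10)$. That is, delete $\{h\ge\ell/10\}/L$ from $M'$, delete $\{h\le1\}/L$ from $M''$, and glue. Call the result $X_\ell$. It contains the cusp $\{y>1\}/(L\times\ell\Z^p)$, of rank $n-1$.

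The critical exponents of $M'$ and $M''$ are $m$ and $\rho$. By Theorem \ref{spec} and Lemma \ref{glue},
\begin{equation}\label{deltaX}
\delta(X_\ell)\le\max(m,\rho)+o(1)\qquad(\ell\to\infty).
\end{equation}

Let $\Theta$ be the pullback under $z/y$ of a $p$-form on $\R^p$ which is supported in the unit ball and has integral one. It is closed, bounded and $\Gamma_0$-invariant. It is supported in $\{|z|\le y\}$, whose image in $M'$ has finite volume. Its nontrivial $\ell\Z^p$-translates vanish on $\{h<\ell/10\}$.

We will use the following consequence of the Kodaira decomposition. A closed $L^2$ $p$-form $\eta$ differs from its harmonic projection $\alpha$ by an $L^2$-limit of differentials of compactly supported forms. Hence
\begin{equation}\label{proj}
\|\alpha\|_2\le\|\eta\|_2,\qquad\int\alpha\wedge\xi=\int\eta\wedge\xi
\end{equation}
for every closed $L^2$ $(n-p)$-form $\xi$. In particular, $\alpha$ and $\eta$ have the same periods on compact cycles.

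\begin{proof}[Proof of Theorem \ref{sharp}]
Take $M=X_\ell$. Since $m>\rho$, \eqref{deltaX} gives $\delta<n-1-p+\epsilon$ for large $\ell$.

Let $\eta$ be $\Theta$ on the part coming from $M'$, and the sum of the $\ell\Z^p$-translates of $\Theta$ on the part coming from $M''$. These agree on the overlap. On the second part, $\eta$ is supported in $\{y\ge\frac12\}$, and at most $Cy^p$ translates are nonzero at a point of height $y$. As $2p<n-1$, we have $\int_{1/2}^\infty y^{2p-n}\,dy<\infty$. So $\eta$ is a closed $L^2$-form.

Its harmonic projection $\alpha$ has period one on each $p$-torus in the cusp on which $x$ and $y$ are constant. So the mean of $|\alpha|^q$ over the cross-section at height $y$ is at least $cy^{qp}$. In $H^n$, the region where $|(x,z)|\le e^R$ and $e^R\le y\le e^{R+1}$ has volume independent of $R$, and lies in $B_{R+C}(0)$. Thus $I_q(R)\ge ce^{qpR}$ for large $R$.

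It follows that the integral in Theorem \ref{poisson}.1 diverges for $s<qp$. It also diverges for $s<\delta$, by \eqref{unfold}. As $\sigma_q<0$, this proves the theorem.
\end{proof}

\section{Middle Degrees}

We prove Theorem \ref{middle} for $n\ge3$. It is enough to find a sequence of forms with large growth.

\begin{lemma}\label{baire}
Let $s_0>0$ satisfy $\sigma_0=\frac{n-1-s_0}{2}-p<0$. Suppose that there are nonzero $L^2$-harmonic $p$-forms $\alpha_i$ on $M$, and radii $R_i\to\infty$, with
\[
\int_M|\alpha_i|^2N_{R_i}\ge e^{(s_0-o(1))R_i}\|\alpha_i\|_2^2 .
\]
Then there is an $\alpha$ with $\sigma(\omega)\le\sigma_0$.
\end{lemma}
\begin{proof}
For $0<s<s_0$, the continuous seminorms $(e^{-sR}I_2(R))^{1/2}$, $R\ge0$, are not uniformly bounded on the unit ball of the Hilbert space of $L^2$-harmonic forms. By the Banach--Steinhaus theorem, the forms with $I_2(R)=O(e^{sR})$ make up a meager set. Choose $\alpha$ outside the union of these sets over rational $s$, and apply Theorem \ref{poisson}.
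\end{proof}

\begin{proof}[Proof of Theorem \ref{middle} for $n\ge3$]
We first construct $M$. Write $z=(z',u)$, with $u\in\R$. Let $\widehat X$ be the infinite cyclic cover of $X_\ell$ dual to the hypersurface $\{u=\ell/2\}$. It is obtained from $H^n/(L\times\ell\Z^{p-1})$ by attaching one copy of the retained part of $M'$ for each point of $\ell\Z$. Nothing is changed outside the set where $y\le1$ and $\operatorname{dist}(u,\ell\Z)\le1$. Since $m\le\rho$, and passing to a subgroup does not increase $\delta$, \eqref{deltaX} shows that $\lambda_0(\widehat X)\to\rho^2$ as $\ell\to\infty$.

Fix a large $w$. For $j\ge1$, let $B_j\subset\widehat X$ be the Euclidean half-ball centered at the boundary point $x=0$, $z'=0$, $u=(j+\frac14)\ell$. Take the radius independent of $j$, and so small that the $w$-neighborhood of $B_j$ is embedded and lies in $\{y<1,\ |u-(j+\frac14)\ell|<1\}$.

In $S^{n-1}$, choose disjoint round balls of radii $c\,(j\log^2(j+1))^{-1/(n-1)}$, $j\ge1$. For small $c$ they can be chosen one after another, because the radii decrease and the sum of the volumes is small. Inside the half-space spanned by the $j$-th ball, let $B_j'$ be the concentric half-space at distance $w$ from its boundary. The $B_j'$ have disjoint $w$-neighborhoods, and
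\[
d_j:=d(0,B_j')=\frac{\log j}{n-1}+O(\log\log(j+2)).
\]

Delete the $B_j$ from $\widehat X$ and the $B_j'$ from $H^n$. Glue $\partial B_j$ to $\partial B_j'$, so that the top of $\partial B_j$ goes to the point of $\partial B_j'$ nearest to $0$. Call the result $M$, with the point $0$ of the second piece as basepoint. Lemma \ref{glue} applies, with overlap of width $2w$ and with $F$ given by the signed distance to the glued hyperplanes. So $\delta<\rho+\epsilon$ if $\ell$ and $w$ are large. We now fix them.

Next, we construct closed forms $\xi$ and $\eta$ depending on a large integer $Y$. Put $g(u,y)=g_1(u)g_2(y)$, where $g_1$ and $g_2$ are smooth, have derivatives $O(1/Y)$, and satisfy:\\
1. $g_1$ equals one on $[-2\ell Y,3\ell Y]$, is supported in $[-3\ell Y,4\ell Y]$, and is constant on each interval $[(j-\frac13)\ell,(j+\frac13)\ell]$.\\
2. $g_2$ equals one on $[0,\ell Y]$ and zero on $[2\ell Y,\infty)$.

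Let $dx$ and $dz'$ be the Euclidean volume forms, and put $\xi=dx\wedge dg$. This closed $(n-p)$-form vanishes near all of the gluings, so it extends by zero to $M$. As $|\xi|\le Cy^{n-p}/Y$, we have
\[
\|\xi\|_2^2\le CY^{n-2p},\qquad\int_{y\le\theta Y}|\xi|^2\le C\theta\,Y^{n-2p}\quad(0<\theta\le1).
\]

If $n=2p$, put $f(u,y)=g(u-3\ell Y,y)$ and $\eta=dz'\wedge df$. Then $\|\eta\|_2\le C$. By Stokes' theorem on the $(u,y)$-half-plane, $\int\eta\wedge\xi$ is a fixed nonzero multiple of $\int_\R f(u,0)\,dg(u,0)=-1$.

If $n=2p+1$, let $\eta$ be the sum of the translates of $\Theta$ centered on $\{z'\in\ell\Z^{p-1},\ u=j\ell\}$, for $1\le j\le Y$. Extend it by $\Theta$ on the corresponding $Y$ copies of $M'$, and by zero on the other attached pieces. It vanishes near the $B_j$. Outside the copies of $M'$, it is supported where $y\ge\frac12$ and $-y\le u\le\ell Y+y$, and it satisfies $|\eta|\le Cy^{p-1}\min(y,Y)$. Hence
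\[
\|\eta\|_2^2\le CY+C\int_{1/2}^\infty\min(y,Y)^2(Y+y)\,y^{-3}\,dy\le CY\log Y .
\]
Where the supports of $\eta$ and $\xi$ meet, $\xi=g_2'\,dx\wedge dy$. The integral of $\eta$ over a slice with $x$ and $y>1$ fixed is $Y$. So $\int\eta\wedge\xi=\pm Y\vol(\R^m/L)$. In this case we divide both $\eta$ and $\xi$ by $\sqrt Y$.

In both cases we now have
\[
\|\eta\|_2^2\le C\log Y,\quad\|\xi\|_2\le C,\quad\int_{y\le\theta Y}|\xi|^2\le C\theta,\quad\Big|\int\eta\wedge\xi\Big|\ge c .
\]
Let $\alpha_Y$ be the harmonic projection of $\eta$. Take $\theta=(\log Y)^{-2}$, and put
\[
Z_Y=\{\theta Y\le y\le2\ell Y,\ |u|\le4\ell Y\}.
\]
The contribution of $\{y\le\theta Y\}$ to $\int\alpha_Y\wedge\xi$ is $O((\log Y)^{-1/2})$. So by \eqref{proj}, for large $Y$,
\begin{equation}\label{mass}
\int_{Z_Y}|\alpha_Y|^2\ge c\ge\frac{c'}{\log Y}\|\alpha_Y\|_2^2 .
\end{equation}

Finally, we count paths from the basepoint to a given point of $Z_Y$. For $1\le j\le Y$, go radially to $\partial B_j'$, and then vertically from the top of $\partial B_j$ to height $Y$. Follow a horizontal segment of Euclidean length $O(Y)$, and then go vertically to the given point. The total length is at most
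\[
R_Y=\frac{n}{n-1}\log Y+O(\log\log Y).
\]
There are at least $cY^{n-2}$ choices of the segment, which differ by elements of $L\times\ell\Z^{p-1}$. For fixed $j$, the paths are distinguished by their holonomy. For different $j$, they are distinguished by their intersection numbers with the hyperplanes $\partial B_j$. So no two are homotopic, and $N_{R_Y}\ge cY^{n-1}$ on $Z_Y$.

Together with \eqref{mass}, this verifies the hypothesis of Lemma \ref{baire} with $s_0=(n-1)^2/n$. Then $\sigma_0=\frac{n-1}{2n}-p$.
\end{proof}

\section{Surfaces}

In dimension two, we use collars in place of cusps.

\begin{proof}[Proof of Theorem \ref{middle} for $n=2$]
Take half-planes $B_j'\subset H^2$ as in the preceding proof, at distances $d_j$ from $0$. Choose $t_j\ge j(1+d_j)$, and put $\ell_j=e^{-t_j}$. Let $M_j$ be the hyperbolic cylinder
\[
(\R/\Z)\times(0,\pi/\ell_j),\qquad ds^2=\frac{\ell_j^2\,(dx^2+dy^2)}{\sin^2(\ell_jy)},
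\]
for which $\lambda_0=\frac14$. On $\{y\le1\}$, these metrics are uniformly comparable to $(dx^2+dy^2)/y^2$. So there are half-planes $B_j\subset M_j$, at bounded distance from $(0,1)$, whose $w$-neighborhoods embed in $\{|x|<\frac14,\ y<1\}$.

Delete the half-planes and glue $\partial B_j$ to $\partial B_j'$, matching the points nearest to $(0,1)$ and to $0$. By Lemma \ref{glue}, the resulting surface $M$ has $\delta<\frac12+\epsilon$ for large $w$.

Fix $f\in C_0^\infty((\frac14,\frac34))$ with integral one. The form $f(x)\,dx$ on $M_j$ extends by zero to a closed form on $M$. By conformal invariance, its squared norm is $C/\ell_j$. Its harmonic projection $\alpha_j$ has period one on each circle $y=\mathrm{const.}\ge1$ in $M_j$. So on the band $Z_j=\{\frac\pi4\le\ell_jy\le\frac{3\pi}4\}$, the Cauchy--Schwarz inequality gives
\[
\int_{Z_j}|\alpha_j|^2\ge\frac{\pi}{2\ell_j}\ge c\|\alpha_j\|_2^2 .
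\]
Each point of $Z_j$ is within $d_j+t_j+C$ of the basepoint. Winding up to $1/\ell_j$ times around the band adds only a bounded length. Hence $N_{R_j}\ge e^{t_j}$ on $Z_j$, for $R_j=d_j+t_j+C'$.

As $d_j/t_j\to0$, Lemma \ref{baire} applies with $s_0=1$ and gives a form with $\sigma(\omega)\le-1$. Equality holds by Theorem \ref{green}.
\end{proof}

\section{$3$-Manifolds}

\begin{proof}[Proof of Corollary \ref{three}]
Here $p=\rho=1$. Suppose first that $\Gamma$ is geometrically finite. In Theorem \ref{gf}.2 we have $k\le1$, so for $q=2$ the number \eqref{bo} is $-\delta/2$. Corollary \ref{cor} gives the opposite bound, and $\delta=\dim_H\Lambda$ by \cite{S84}.

Now suppose that $\Gamma$ is not geometrically finite. The manifold $M$ is topologically tame \cite{Ag,CG}, so $\lambda_0(M)=0$ by Canary's theorem \cite{Ca}. Then $\delta=2$ by Theorem \ref{spec}, and $\dim_H\Lambda=2$ by \cite{BJ}. Corollary \ref{cor} gives $\sigma(\omega)=-1$.
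\end{proof}

By Theorem \ref{middle}, the identity $\sigma(\omega)=-\delta/2$ can fail for infinitely generated Kleinian groups. There are such groups with $\delta$ arbitrarily close to $1$ and $\sigma(\omega)\le-\frac23$.

\begin{thebibliography}{CGT}
\bibitem[Ag]{Ag} I. Agol, Tameness of hyperbolic 3-manifolds, arXiv:math/0405568.
\bibitem[BP]{BP} R. Benedetti and C. Petronio, \emph{Lectures on Hyperbolic Geometry}, Springer, 1992.
\bibitem[BR]{BR} J. Bernstein and A. Reznikov, Sobolev norms of automorphic functionals, Int. Math. Res. Not. (2002), 2155--2174.
\bibitem[BJ]{BJ} C. Bishop and P. Jones, Hausdorff dimension and Kleinian groups, Acta Math. 179 (1997), 1--39.
\bibitem[Bo]{Bo} B. Bowditch, Geometrical finiteness for hyperbolic groups, J. Funct. Anal. 113 (1993), 245--317.
\bibitem[BO]{BO} U. Bunke and M. Olbrich, Regularity of invariant distributions, arXiv:math/0103144.
\bibitem[CG]{CG} D. Calegari and D. Gabai, Shrinkwrapping and the taming of hyperbolic 3-manifolds, J. Amer. Math. Soc. 19 (2006), 385--446.
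\bibitem[Ca]{Ca} R. Canary, On the Laplacian and the geometry of hyperbolic 3-manifolds, J. Diff. Geom. 36 (1992), 349--367.
\bibitem[CP]{CP} G. Carron and E. Pedon, On the differential form spectrum of hyperbolic manifolds, Ann. Sc. Norm. Super. Pisa (5) 3 (2004), 705--747.
\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Diff. Geom. 17 (1982), 15--53.
\bibitem[DS]{DS} L. Di Cerbo and M. Stern, On the Betti numbers of finite volume hyperbolic manifolds, arXiv:2009.11431.
\bibitem[G]{G} P.-Y. Gaillard, Transformation de Poisson de formes diff\'erentielles. Le cas de l'espace hyperbolique, Comment. Math. Helv. 61 (1986), 581--616.
\bibitem[L]{L} J. Lott, Invariant currents on limit sets, Comment. Math. Helv. 75 (2000), 319--350; arXiv:math/9807025.
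\bibitem[MP]{MP} R. Mazzeo and R. Phillips, Hodge theory on hyperbolic manifolds, Duke Math. J. 60 (1990), 509--559.
\bibitem[Ol]{Ol} M. Olbrich, Cohomology of convex cocompact groups and invariant distributions on limit sets, arXiv:math/0207301.
\bibitem[Ot]{Ot} J.-P. Otal, Sur les fonctions propres du laplacien du disque hyperbolique, C. R. Acad. Sci. Paris 327 (1998), 161--166.
\bibitem[Pa]{Pa} P. Pansu, $L^p$-cohomology of symmetric spaces, arXiv:math/0701151.
\bibitem[Sc]{Sc} W. Schmid, Automorphic distributions for $SL(2,\R)$, in \emph{Conf\'erence Mosh\'e Flato 1999}, Vol. I, Kluwer, 2000, 345--387.
\bibitem[SS]{SS} A. Seeger and C. Sogge, On the boundedness of functions of (pseudo-) differential operators on compact manifolds, Duke Math. J. 59 (1989), 709--736.
\bibitem[S79]{S79} D. Sullivan, The density at infinity of a discrete group of hyperbolic motions, Publ. Math. IH\'ES 50 (1979), 171--202.
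\bibitem[S84]{S84} D. Sullivan, Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups, Acta Math. 153 (1984), 259--277.
\bibitem[S87]{S87} D. Sullivan, Related aspects of positivity in Riemannian geometry, J. Diff. Geom. 25 (1987), 327--351.
\end{thebibliography}
\end{document}
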